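\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title[Volumes of Hitchin-Riemann moduli spaces]{An elementary proof that the Hitchin-Riemann moduli spaces have infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

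\begin{abstract}
We give a short proof of the theorem of Choi and Jung that the quotient of a higher rank Hitchin component by the mapping class group has infinite Atiyah-Bott-Goldman volume. We bend a neighborhood of a Fuchsian representation along a whole pants decomposition and estimate one entry of a product of positive matrices. No collar lemma, limit map or coordinate system on the Hitchin component is needed. The same argument shows that every thick part has infinite volume, for every split simple group of rank at least two.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus $g\ge2$ and $\sG$ is a split real form of a complex simple adjoint group. The Hitchin component $\Hit_\sG(S)$ is a symplectic manifold \cite{Hitchin,Goldman84}, on which the mapping class group $\Mod(S)$ acts properly discontinuously by symplectomorphisms. The \emph{Hitchin-Riemann moduli space} $\cM_\sG(S)=\Hit_\sG(S)/\Mod(S)$ therefore inherits the Atiyah-Bott-Goldman volume $\vol$. In rank one this is a multiple of the Weil-Petersson volume, and its total mass is finite. Our purpose is to give a simple proof of the following theorem of Choi and Jung \cite[Theorem~1.1]{CJ}.

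\begin{thm}[Main Theorem]\label{thm:main}
If $\sG$ has real rank at least two, then $\cM_\sG(S)$ has infinite volume.
\end{thm}

The proof gives more at no extra cost. Define the \emph{length} $l_\rho(\gamma)$ of a closed curve $\gamma$ to be the logarithm of the spectral radius of $\Ad\rho(\gamma)$. The \emph{$\epsilon$-thick part} of $\cM_\sG(S)$ is the set of points at which every essential simple closed curve has length at least $\epsilon$.

\begin{thm}\label{thm:thick}
If $\sG$ has real rank at least two, then the $\epsilon$-thick part of $\cM_\sG(S)$ has infinite volume for every $\epsilon>0$.
\end{thm}

This answers \cite[Question~5.2]{CJ}. (The length used there is within a bounded factor of ours: each is a positive combination of all the simple roots, evaluated on the Jordan projection.) For $\sG=\PSL_n(\bR)$, Theorem~\ref{thm:thick} is due to An, Kim, Kim, Lee and Jung \cite{AKKLJ}, who bound the lengths of non-simple curves as well.

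Choi and Jung move an open set by a Goldman flow along one curve, and find infinitely many translates that embed disjointly in $\cM_\sG(S)$. They use the collar lemma of \cite{BGLPW}, a normalization of positive limit maps, the properness of bending, and the mapping class group actions on Hitchin components of subsurfaces. The proof in \cite{AKKLJ} follows the same scheme, with the collar lemma replaced by coordinates on the $\PSL_n(\bR)$-Hitchin component and Zhang's degeneration estimates \cite{Zhang}.

We replace all of these tools by a single inequality, Proposition~\ref{prop:length}. If a representation close to a Fuchsian one is bent for time $t$ along \emph{all} curves of a pants decomposition, then every other simple closed curve acquires length at least $ct-C$. This is easy because a pair of pants contains only six classes of essential simple arcs. Thus only finitely many matrices need to have positive entries, and this can be checked in $\SL_2(\bR)$. The inequality shows both that the bent sets project to $\cM_\sG(S)$ with bounded multiplicity and that they leave every point behind, which is impossible in finite volume. Beyond the facts that enter the definition of $(\cM_\sG(S),\vol)$ and textbook material, we quote two results: Goldman's theorem that bending is Hamiltonian, and the existence of a basis of the Lie algebra in which the Chevalley generators act by non-negative matrices.

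Several ideas are borrowed. The use of a Goldman flow whose direction is not that of the Dehn twist comes from \cite{CJ}. Recognizing the pants curves by making all other curves long is the method of \cite{AKKLJ}. Writing holonomies as products of positive matrices goes back to Fock and Goncharov \cite{FG}. For bent Fuchsian representations in $\PSL_n(\bR)$, Blayac, Hamenst\"adt, Marty and Monti \cite{BHM,BHMM} estimate lengths using products like \eqref{eq:product} below; theirs is the work closest to Proposition~\ref{prop:length}. No result of these papers is invoked in our argument.

\subsection*{Outline of the paper}
Section~\ref{sec:hitchin} fixes notation and shows that the principal embedding sends positive matrices to positive matrices. Section~\ref{sec:flow} describes the flow. In Section~\ref{sec:proof} we prove the length estimate and deduce both theorems. Section~\ref{sec:question} raises a question.

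\section{Hitchin representations}\label{sec:hitchin}

\subsection{Lie groups}
Let $\fg$ be the Lie algebra of $\sG$, with Killing form $\langle\cdot,\cdot\rangle$. Fix a split Cartan subalgebra $\fa$, with root system $\Sigma$, an open Weyl chamber $\fa^+$, and corresponding Chevalley generators $E_i,F_i,H_i$. We give $\fa$ the norm
\[
\|Z\|=\max_{\beta\in\Sigma}\beta(Z).
\]
The sum $H=\sum n_iH_i$ of the positive coroots lies in $\fa^+$, and all $n_i$ are positive. Together with $E=\sum E_i$ and $F=\sum n_iF_i$ it forms an $\mathfrak{sl}_2$-triple. This triple defines the \emph{principal embedding} $\tau:\PSL_2(\bR)\to\sG$, for which
\[
\tau\begin{pmatrix}1&s\\0&1\end{pmatrix}=e^{sE},\qquad
\tau\begin{pmatrix}1&0\\s&1\end{pmatrix}=e^{sF},\qquad
\tau\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix}=e^{sH}.
\]

\begin{thm}[Lusztig \cite{Lusztig}]\label{thm:basis}
There is a basis of $\fg$, consisting of root vectors and elements of $\fa$, in which all the matrices $\ad E_i$ and $\ad F_i$ have non-negative entries.
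\end{thm}

Explicit formulas and an elementary proof are given in \cite[Section~3 and Remark~4.9]{Geck}. The entries are integers, so the statement holds over $\bR$. We write all endomorphisms of $\fg$ as matrices in this basis. For $Z\in\fa$, the matrix $\Ad e^Z$ is diagonal, its diagonal entries are positive, and the largest of them is $e^{\|Z\|}$.

\begin{lem}\label{lem:positive}
If all entries of $h\in\SL_2(\bR)$ are positive, then so are all entries of $\Ad\tau(h)$.
\end{lem}

\begin{proof}
Gaussian elimination gives $\tau(h)=e^{pF}e^{sH}e^{qE}$ with $p,q>0$. All three factors act on $\fg$ by non-negative matrices. Let $v_0$ be the basis vector in the highest root space. It suffices to show that row $v_0$ of $\Ad e^{qE}$ and column $v_0$ of $\Ad e^{pF}$ have no zero entry.

Let $v$ be a basis vector. Apply operators $\ad E_i$ to $v$ for as long as a non-zero result is possible. We end with a vector killed by every $\ad E_i$, which is a multiple of $v_0$ since $\fg$ is simple. So some monomial in the $\ad E_i$ has a positive $(v_0,v)$-entry. Each monomial is a non-negative matrix and has a positive coefficient in the series $\exp(q\ad E)$. Hence the $(v_0,v)$-entry of $\Ad e^{qE}$ is positive.

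Similarly, the images of $v_0$ under monomials in the $\ad F_i$ span $\fg$. So one of these monomials has a positive $(v,v_0)$-entry, and then so does $\Ad e^{pF}$.
\end{proof}

\subsection{Hitchin components and the mapping class group}\label{sec:setup}
Put $m=3g-3$ and fix oriented curves $\cP=\{\alpha_1,\dots,\alpha_m\}$ that cut $S$ into pairs of pants. Fix a hyperbolic metric on $S$ and take the $\alpha_i$ to be geodesics. We identify $\Gamma=\pi_1(S)$ with a subgroup of $\PSL_2(\bR)$ acting on the upper half-plane $\bH^2$, and put $\rho_0=\tau|_\Gamma$. Then $\Hit_\sG(S)$ is the component of $\Hom(\Gamma,\sG)/\sG$ containing $[\rho_0]$. It does not depend on the metric. Another choice of principal embedding or orientation changes it by an automorphism of $\sG$, which does not affect volumes.

The group $\Mod(S)$ preserves the Atiyah-Bott-Goldman symplectic form \cite{Goldman84}. It acts properly discontinuously on $\Hit_\sG(S)$ (see \cite{Labourie}, and \cite{GW} for general $\sG$). Lengths are continuous functions of $\sigma\in\Hit_\sG(S)$, do not depend on the orientation of the curve, and satisfy $l_{\phi\sigma}(\phi\gamma)=l_\sigma(\gamma)$ for $\phi\in\Mod(S)$.

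Let $D\subset\Hit_\sG(S)$ be a Borel set meeting each orbit exactly once. For an invariant Borel set $W$, the volume of $W/\Mod(S)$ is $\vol(D\cap W)$. Since the translates of $D$ cover $\Hit_\sG(S)$, every Borel set $Y$ satisfies
\begin{equation}\label{eq:unfold}
\vol(Y)\le\sum_{\phi\in\Mod(S)}\vol(D\cap\phi^{-1}Y)=\int_D\#\{\phi\mid\phi\sigma\in Y\}\,d\vol(\sigma).
\end{equation}

\section{Goldman flows}\label{sec:flow}

Fix a vector
\[
Q\in\fa\setminus\bR H .
\]
The hypothesis on the rank is used only to make this choice.

\subsection{The flow along a pants decomposition}
Call an element of $\sG$ \emph{loxodromic} if it equals $xe^Zx^{-1}$ for some $x\in\sG$ and $Z\in\fa^+$. Here $Z$ is unique, and $x$ is unique up to right multiplication by the centralizer of $\fa$. The map $(x,Z)\mapsto xe^Zx^{-1}$ is a submersion, because $\Ad e^Z-1$ is invertible on the sum of the root spaces. So the loxodromic elements form an open set, on which $x$ and $Z$ can locally be chosen smoothly. On this set define
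\[
f(xe^Zx^{-1})=\langle Q,Z\rangle,\qquad \hat f(xe^Zx^{-1})=\Ad(x)Q .
\]
Then $\Ad(y)$ fixes $\hat f(y)$, and
\begin{equation}\label{eq:variation}
\frac{d}{ds}\Big|_{s=0}f(ye^{sV})=\langle\hat f(y),V\rangle\qquad\text{for all }V\in\fg.
\end{equation}
Indeed, we may assume $y=e^Z$. The identity is then clear for $V\in\fa$. For a root vector $V$ both sides vanish, since $V$ is tangent to the conjugacy class and orthogonal to $\fa$.

\begin{thm}[{Goldman \cite[Section~4]{Goldman86}}]\label{thm:goldman}
Let $f$ be a smooth invariant function on an invariant open subset of $\sG$, let $\hat f$ satisfy \eqref{eq:variation}, and let $\alpha$ be an oriented simple closed curve. The Hamiltonian flow of $[\rho]\mapsto f(\rho(\alpha))$ is given by cutting the flat bundle of $\rho$ along $\alpha$ and regluing it by $\exp(t\hat f(\rho(\alpha)))$.
\end{thm}

Conventions of sign and scale only rescale the Hamiltonian and will not matter. Let $\Omega\subset\Hit_\sG(S)$ be the open neighborhood of $[\rho_0]$ on which all $\rho(\alpha_i)$ are loxodromic. The regluings along $\alpha_1,\dots,\alpha_m$ take place in disjoint annuli and do not change the flat bundle over any pair of pants. Hence they commute and are defined on $\Omega$ for all time. Let $\Phi_t:\Omega\to\Omega$ be their composition, which is the Hamiltonian flow of $\sum_if(\rho(\alpha_i))$. It has the following properties.
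\begin{itemize}
\item[(a)] $\Phi_t$ preserves $\vol$.
\item[(b)] $\Phi_t$ preserves the length of each $\alpha_i$.
\item[(c)] $\Phi_t$ commutes with every mapping class that fixes each oriented curve $\alpha_i$.
\end{itemize}
For (c), note that such a class preserves $\Omega$, the symplectic form and the Hamiltonian.

\subsection{Algebraic bending}
We record the usual formula for the holonomy of the reglued bundle (compare \cite[Section~5]{JM}). A \emph{wall} is a lift to $\bH^2$ of some $\alpha_i$, equipped with either orientation. For a wall $w$, let $a_w\in\Gamma$ be the generator of its stabilizer that translates in the direction of $w$. For $[\rho]\in\Omega$ put
\[
X_\rho(w)=\begin{cases}\hat f(\rho(a_w))&\text{if $w$ is oriented like $\alpha_i$,}\\
-\hat f(\rho(a_w)^{-1})&\text{otherwise.}\end{cases}
\]
Reversing $w$ changes the sign of $X_\rho(w)$, and $X_\rho(\gamma w)=\Ad(\rho(\gamma))X_\rho(w)$ for $\gamma\in\Gamma$.

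Choose a point $o\in\bH^2$ on no wall. Given $\gamma\in\Gamma$, let $w_1,\dots,w_k$ be the walls met in turn by the geodesic segment from $o$ to $\gamma o$, each oriented so that it is crossed from left to right. Parallel transport picks up one gluing map at each crossing, so $\Phi_t([\rho])$ is represented by
\begin{equation}\label{eq:bend}
\rho^t(\gamma)=e^{tX_\rho(w_1)}\cdots e^{tX_\rho(w_k)}\rho(\gamma).
\end{equation}
A different choice of $o$ gives a conjugate representation.

\section{The proof of the main theorems}\label{sec:proof}

\subsection{Finding an initial neighborhood}
For a simple closed curve $\gamma$, let $i(\gamma,\cP)$ be the sum of its geometric intersection numbers with the $\alpha_i$.

\begin{prop}\label{prop:length}
There are a compact neighborhood $N\subset\Omega$ of $[\rho_0]$ and constants $c,C>0$ such that
\[
l_{\Phi_t(\sigma)}(\gamma)\ge(ct-C)\,i(\gamma,\cP)
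\]
for all $\sigma\in N$, all $t\ge0$ and all essential simple closed curves $\gamma$.
\end{prop}

\begin{proof}
\emph{Step 1: a frame along each wall.}
Let $R$ be a set of representatives for the $2m$ orbits of walls under $\Gamma$. For $r\in R$, choose $u_r\in\PSL_2(\bR)$ carrying the upward imaginary axis to $r$. Then $\rho_0(a_r)=\tau(u_r)e^{sH}\tau(u_r)^{-1}$ for some $s>0$. For $\rho$ near $\rho_0$ we may therefore write
\[
\rho(a_r)=x_re^{\lambda_r}x_r^{-1},\qquad X_\rho(r)=\Ad(x_r)Q_r,
\]
where $x_r\in\sG$, $\lambda_r\in\fa^+$ and $Q_r\in\fg$ depend continuously on $\rho$, and $x_r=\tau(u_r)$ at $\rho_0$. The vector $Q_r$ is fixed by $\Ad e^{\lambda_r}$, so it lies in $\fa$.

At $\rho_0$ we have $Q_r\notin\bR\lambda_r$. Indeed, if $r$ is oriented like $\alpha_i$, then $(Q_r,\lambda_r)=(Q,sH)$. The other case follows because reversing $r$ changes the signs of both $X_{\rho_0}(r)=\Ad(x_r)Q_r$ and $\log\rho_0(a_r)=\Ad(x_r)\lambda_r$.

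\smallskip
\emph{Step 2: finitely many positive matrices.}
Call a pair of walls $(w,w')$ a \emph{passage} if a lift of some oriented simple closed geodesic crosses $w$ and then $w'$, both from left to right, with no wall in between. The segment from $w$ to $w'$ projects to an essential simple arc in a pair of pants. The homotopy class of this oriented arc, with endpoints free to slide along the boundary, determines the $\Gamma$-orbit of $(w,w')$. A pair of pants contains six classes of unoriented essential simple arcs \cite[Proposition~2.2]{FM}. So there are only finitely many orbits of passages.

Represent each orbit by a passage $(r,br')$ with $r,r'\in R$ and $b\in\Gamma$, and attach to it the element
\[
M=x_r^{-1}\rho(b)\,x_{r'}\in\sG .
\]
At $\rho_0$ we have $M=\tau(h)$, where $h=u_r^{-1}bu_{r'}$. The right side of $br'$ is contained in the right side of $r$. Moreover these two walls share no endpoint, being distinct axes of elements of $\Gamma$. The right side of the imaginary axis has ideal boundary $[0,\infty]$, so $0<h(0)<h(\infty)<\infty$. In terms of the entries of $h$,
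\[
h(0)=\frac{h_{12}}{h_{22}}>0,\qquad h(\infty)=\frac{h_{11}}{h_{21}}>0,\qquad h(\infty)-h(0)=\frac1{h_{21}h_{22}}>0 .
\]
Thus the four entries have the same sign, which we may take to be positive. By Lemma~\ref{lem:positive}, all entries of $\Ad M$ are positive at $\rho_0$.

We have verified finitely many open conditions at $\rho_0$. Hence there are $c,C>0$ and a compact neighborhood of $\rho_0$ in $\Hom(\Gamma,\sG)$ on which
\begin{itemize}
\item[(i)] $\|Q_r+s\lambda_r\|\ge c$ for all $r\in R$ and all $s\in\bR$;
\item[(ii)] every entry of each of the matrices $\Ad M$ is at least $e^{-C}$.
\end{itemize}
We take it small enough that its image $N$ in $\Hom(\Gamma,\sG)/\sG$ lies in $\Omega$.

\smallskip
\emph{Step 3: the estimate.}
Let $\rho$ be in this neighborhood, and let $\gamma\in\Gamma$ represent a simple closed geodesic. Lengths are non-negative, so we may assume $k=i(\gamma,\cP)\ge1$. Apply \eqref{eq:bend} with $o$ on the axis of $\gamma$, and put $w_{k+1}=\gamma w_1$. Write $w_j=\eta_jr_j$ with $\eta_j\in\Gamma$ and $r_j\in R$, taking $\eta_{k+1}=\gamma\eta_1$ and $r_{k+1}=r_1$. Set $y_j=\rho(\eta_j)x_{r_j}$. Then $X_\rho(w_j)=\Ad(y_j)Q_{r_j}$ and $y_{k+1}=\rho(\gamma)y_1$, so \eqref{eq:bend} becomes
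\[
y_1^{-1}\rho^t(\gamma)\,y_1=e^{tQ_{r_1}}(y_1^{-1}y_2)\,e^{tQ_{r_2}}(y_2^{-1}y_3)\cdots e^{tQ_{r_k}}(y_k^{-1}y_{k+1}).
\]
The passage $(w_j,w_{j+1})$ is a translate of one of our representatives $(r_j,b_jr_{j+1})$; let $M_j$ be the attached element. Since $a_r$ generates the stabilizer of $r$, there are integers $p_j,q_j$ with $\eta_j^{-1}\eta_{j+1}=a_{r_j}^{p_j}\,b_j\,a_{r_{j+1}}^{q_j}$. Therefore
\[
y_j^{-1}y_{j+1}=e^{p_j\lambda_{r_j}}M_j\,e^{q_j\lambda_{r_{j+1}}}.
\]
Putting $q_0=q_k$, we find that $\rho^t(\gamma)$ is conjugate to
\begin{equation}\label{eq:product}
e^{Z_1}M_1\,e^{Z_2}M_2\cdots e^{Z_k}M_k,\qquad Z_j=tQ_{r_j}+(p_j+q_{j-1})\lambda_{r_j}\in\fa .
\end{equation}

By (i) we have $\|Z_j\|\ge ct$, whatever the integers are. So there is a basis vector $v_j$ on which $\Ad e^{Z_j}$ acts by a factor of at least $e^{ct}$. Put $v_{k+1}=v_1$, and let $A$ be the image of the product \eqref{eq:product} under $\Ad$. All factors of $A$ are non-negative matrices, so (ii) gives
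\[
A_{v_1v_1}\ge\prod_{j=1}^k(\Ad e^{Z_j})_{v_jv_j}(\Ad M_j)_{v_jv_{j+1}}\ge e^{k(ct-C)} .
\]
Since $(A^n)_{v_1v_1}\ge(A_{v_1v_1})^n$ for all $n\ge1$, the spectral radius of $A$ is at least $e^{k(ct-C)}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:thick}}
Take $N$, $c$ and $C$ from Proposition~\ref{prop:length}, and write $N_t=\Phi_t(N)$. Let $K$ be the maximum of the lengths of the $\alpha_i$ on $N$, and choose $t_0$ with $ct_0-C>K$. An essential simple closed curve either crosses $\cP$ or is isotopic to one of the $\alpha_i^{\pm1}$. By (b) and Proposition~\ref{prop:length}, we have for $t\ge t_0$:
\begin{itemize}
\item[$(*)$] At each point of $N_t$, the $m$ curves of $\cP$ have length at most $K$, and every other essential simple closed curve has length at least $ct-C>K$.
\end{itemize}
For $\sigma\in\Hit_\sG(S)$, let $\mu_t(\sigma)=\#\{\phi\in\Mod(S)\mid\phi\sigma\in N_t\}$.

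\begin{lem}\label{lem:count}
The functions $\mu_t$ have the following properties.
\begin{itemize}
\item[(1)] There is a constant $d$ such that $\mu_t\le d$ for all $t\ge t_0$.
\item[(2)] For each $\sigma$, we have $\mu_t(\sigma)=0$ for all sufficiently large $t$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $\Lambda\subset\Mod(S)$ be the subgroup fixing each oriented curve $\alpha_i$. Suppose that $\phi\sigma$ and $\psi\sigma$ both lie in $N_t$. By $(*)$, the class $\psi\phi^{-1}$ permutes the $2m$ oriented curves $\alpha_i^{\pm1}$. So the classes counted by $\mu_t(\sigma)$ lie in at most $(2m)!$ cosets $\Lambda\phi$. If $\phi$ and $\psi$ lie in the same coset, then by (c) the class $\psi\phi^{-1}$ carries $\Phi_{-t}(\phi\sigma)\in N$ to $\Phi_{-t}(\psi\sigma)\in N$. Hence we may take
\[
d=(2m)!\cdot\#\{\chi\in\Mod(S)\mid\chi N\cap N\ne\emptyset\},
\]
which is finite by proper discontinuity.

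(2) Fix $m+1$ pairwise non-isotopic unoriented essential simple closed curves. If $t\ge t_0$ and $\phi\sigma\in N_t$, then $\phi$ sends one of them, say $\gamma$, to a curve outside $\cP$. By $(*)$ we get $ct-C\le l_{\phi\sigma}(\phi\gamma)=l_\sigma(\gamma)$. This bounds $t$ in terms of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be the union of the sets $\phi N_n$, over all $\phi\in\Mod(S)$ and all integers $n\ge t_0$. We show that $W/\Mod(S)$ has infinite volume. For each such $n$, property (a) and \eqref{eq:unfold} give
\[
0<\vol(N)=\vol(N_n)\le\int_{D\cap W}\mu_n\,d\vol .
\]
If $\vol(D\cap W)$ were finite, the right side would tend to $0$ as $n\to\infty$, by Lemma~\ref{lem:count} and dominated convergence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
The length $l_{\rho_0}(\alpha_i)$ is $\|H\|/2$ times the hyperbolic length of $\alpha_i$. Using Fenchel-Nielsen coordinates, choose the metric in Section~\ref{sec:setup} so that $l_{\rho_0}(\alpha_i)>\epsilon$ for all $i$. Shrink $N$ so that these inequalities hold throughout $N$; in particular $K>\epsilon$. By (b) and $(*)$, the set $W/\Mod(S)$ of the preceding proof lies in the $\epsilon$-thick part.
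\end{proof}

\section{Questions}\label{sec:question}

Choi and Jung also prove analogues of Theorem~\ref{thm:main} for $\mathsf{Sp}_{2n}(\bR)$-maximal representations and for surfaces with boundary \cite[Theorems~1.2 and~1.3]{CJ}, which we have not treated. Our counting argument uses only proper discontinuity, properties (a)--(c) and the length estimate. The length estimate, however, relies on the principal embedding through Lemma~\ref{lem:positive}.

\begin{question}
Does every component of maximal, or more generally $\Theta$-positive, representations into a simple group of higher rank contain a compact set of positive volume on which the estimate of Proposition~\ref{prop:length} holds for some Goldman flow along $\cP$?
\end{question}

\end{document}
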